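# A sharp threshold for $\ell_p$ maximization with orthogonality constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximizing an $\ell_p$ norm over the orthogonal group is a common way to learn a sparsifying basis, and $p=3$ has been reported to be the best exponent in practice. To our knowledge, the absence of spurious local maximizers in all dimensions was known only for $p=4$. We derive optimality conditions for a class of objectives that contains the entrywise $\ell_p$ norm and the population objective of Bernoulli–Gaussian dictionary learning. Using an exchange inequality, we prove that for $3\le p\le4$ every second-order stationary point of every objective in this class is a global maximizer. For the entrywise norm this holds for all $p\ge3$. The exponent 3 is sharp: for every $2<p<3$ we construct spurious local maximizers from affine planes of even order. The same construction shows that the Bernoulli–Gaussian objective has spurious local maximizers at every sparsity level once $p$ is large. All conclusions carry over to the empirical objective for sufficiently large samples.

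## 1. Introduction

We study $\ell_p$ maximization over the orthogonal group, in the form

$$
\max_{U\in\mathcal O_n}\ F(U):=\sum_{k=1}^n\Phi(u_k),\qquad 
\Phi(u):=\mathbb E\Big(\sum_{l=1}^n s_lu_l^2\Big)^{p/2}. \tag{1.1}
$$

Here $p>2$, $n\ge2$, $\mathcal O_n=\{U\in\mathbb R^{n\times n}:U^\top U=I_n\}$, the vectors $u_k^\top$ are the rows of $U$, and $s$ is a nonnegative exchangeable random vector. The global maximizers are the signed permutation matrices. Problem (1.1) is nonconvex and is solved in practice by local methods, so one wants to know for which $p$ it has no other local maximizers.

### 1.1. Applications

Three instances of (1.1) are of particular interest.

The first is the *entrywise model*. If $s=n^{2/p}e_J$ with $J$ uniform on $[n]$, then

$$
F(U)=\sum_{k,l}|U_{kl}|^p. \tag{1.2}
$$

For $p=4$ this is, up to an affine change, the varimax criterion of factor analysis [5] on square orthogonal matrices.

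The second is *orthogonal dictionary learning*. One observes independent copies $\mathbf y_1,\dots,\mathbf y_M$ of $\mathbf y=D_\star\mathbf x$, where $D_\star\in\mathcal O_n$ is unknown. The coefficients are $\mathbf x_l=\sqrt{s_l}\,g_l$, with $g$ a standard Gaussian vector independent of $s$. The methods of [8, 11] solve

$$
\max_{V\in\mathcal O_n}\ \widehat F_M(V):=\frac1{M\,\mathbb E|g_1|^p}\sum_{m=1}^M\|V\mathbf y_m\|_p^p. \tag{1.3}
$$

Conditioning on $s$ gives $\mathbb E\widehat F_M(V)=F(VD_\star)$. In the standard *Bernoulli–Gaussian model* $\mathrm{BG}(\theta)$ of [9], the $s_l$ are independent Bernoulli variables with mean $\theta\in(0,1)$.

The third is *source separation with dependent or heavy-tailed sources*. Other laws of $s$ in (1.3) give coefficients with a fixed number of nonzero Gaussian entries, Laplace sources, and Student sources with more than $p$ degrees of freedom.

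### 1.2. Related works

Recovering one atom at a time leads to problems on the sphere, which are well understood; see [1, 2, 10]. Sun, Qu and Wright [10] suggested extracting the whole dictionary at once and studying the corresponding geometry on the orthogonal group. Zhai et al. [11] introduced (1.3) with $p=4$. They proved local convergence of a polar iteration and observed global convergence numerically.

Shen et al. [8] proposed (1.3) for integers $p>2$. They showed that its global maximizers are close to the true dictionary, and found that $p=3$ performs best. Their global convergence analysis concerns the sphere and leaves the orthogonal group open.

The closest result is due to Jin [4], who proved that for $p=4$ every stationary point of (1.2) other than a signed permutation has a direction of positive curvature. That direction is built from an entry of largest modulus, and we use a pivot of the same kind. The case $p=4$ is special, because $\Phi$ is then an affine function of $\sum_lu_l^4$ on the sphere for every law of $s$. For $p=3$ the Bernoulli–Gaussian objective is not entrywise, and it depends on $\theta$ in an essential way.

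### 1.3. Our contribution

Call (1.1) *benign* if all its second-order stationary points are global maximizers. Our results are summarized below.

| exponent | entrywise model | $\mathrm{BG}(\theta)$ |
|---|---|---|
| $2<p<3$ | spurious maximizers for $n\ge n_0(p)$ | spurious maximizers for $n\ge n_0(p)$, $\theta\le\theta_0(p)$ |
| $3\le p\le4$ | benign | benign for all $\theta$ |
| $p>4$ | benign | spurious maximizers for $n\ge32$, $p\ge p_0(\theta)$ |

The middle row holds for every exchangeable law of $s$ satisfying Assumption 2.1. In particular, the population landscape of $\ell_3$ dictionary learning is benign in every dimension and at every sparsity level. For the entrywise norm the classification is complete: *for $p>2$, problem (1.2) has no spurious local maximizers in any dimension if and only if $p\ge3$.*

The positive result rests on an exchange inequality that compares the curvature of $\Phi$ with the spread of its gradient. The negative results rest on sparse orthogonal matrices at which every tangent direction places almost half of its squared norm on the zero entries. Both arguments lead to the exponent 3.

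### 1.4. Organization

Section 2 contains the optimality conditions. The benign range is treated in Section 3 and the spurious maximizers in Section 4. Section 5 lists the remaining questions, and Appendix A proves a spectral estimate needed in Section 4.

### 1.5. Notations

We write $[n]=\{1,\dots,n\}$ and $e_l$ for the coordinate vectors. The symbol $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\langle\cdot,\cdot\rangle$ is the associated inner product. For a skew-symmetric matrix $A$, let $F'(U;A)$ and $F''(U;A)$ be the first two derivatives of $\tau\mapsto F(Ue^{\tau A})$ at $\tau=0$.

A point $U$ is *stationary* if $F'(U;A)=0$ for all $A$. It is *second-order stationary* if in addition $F''(U;A)\le0$ for all $A$; every local maximizer has this property. A stationary point with $F''(U;A)<0$ for all $A\ne0$ is a *nondegenerate* local maximizer. A local maximizer is *spurious* if it is not global.

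## 2. Optimality conditions of problem (1.1)

The following assumption is in force throughout.

**Assumption 2.1.** The vector $s$ is nonnegative and exchangeable, $\mathbb E s_1^{p/2}<\infty$, and $\mathbb P(s_1\ne s_2)>0$.

If the last condition fails, $F$ is constant.

### 2.1. Derivatives of the objective

Put $\nu=p/2-1>0$. For a unit vector $u$ define

$$
X=X(u)=\sum_ls_lu_l^2,\qquad a_l(u)=\mathbb E[s_lX^\nu],\qquad 
Q_u(v)=2\nu\,\mathbb E\Big[X^{\nu-1}\Big(\sum_ls_lu_lv_l\Big)^2\Big].
$$

The sum $\sum_ls_lu_lv_l$ vanishes when $X=0$, and the last integrand is then taken to be zero. The same convention applies to similar expressions below.

Since $p>2$, the function $u\mapsto X^{p/2}$ is $C^2$. On bounded sets its first two derivatives are bounded by a constant times $\max_ls_l^{p/2}$. Hence $\Phi$ is $C^2$, and

$$
\partial_l\Phi(u)=p\,a_l(u)u_l,\qquad 
\nabla^2\Phi(u)[v,v]=p\sum_la_l(u)v_l^2+p\,Q_u(v). \tag{2.1}
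$$

Fix $j\ne l$, and let $X'$ be obtained from $X$ by interchanging $s_j$ and $s_l$. By exchangeability,

$$
a_j-a_l=\tfrac12\mathbb E\big[(s_j-s_l)(X^\nu-X'^\nu)\big],\qquad 
X-X'=(u_j^2-u_l^2)(s_j-s_l). \tag{2.2}
$$

Thus $a_j-a_l$ has the same sign as $u_j^2-u_l^2$.

**Lemma 2.2.** *Let $U\in\mathcal O_n$, let $A$ be skew-symmetric, and let $d_k^\top$ be the rows of $D=UA$. Put $b_{kl}=a_l(u_k)-\min_{l'}a_{l'}(u_k)\ge0$. Then*

$$
\tfrac1pF'(U;A)=\sum_{k,l}b_{kl}U_{kl}D_{kl}, \tag{2.3}
$$

$$
\tfrac1pF''(U;A)=\sum_{k,l}b_{kl}\big(D_{kl}^2+U_{kl}(UA^2)_{kl}\big)+\sum_kQ_{u_k}(d_k). \tag{2.4}
$$

*Proof.* By (2.1) and the chain rule, both formulas hold with $a_l(u_k)$ in place of $b_{kl}$. The rows of $Ue^{\tau A}$ have unit length, so

$$
u_k^\top d_k=0,\qquad \|d_k\|^2+\sum_lU_{kl}(UA^2)_{kl}=0. \tag{2.5}
$$

We may therefore subtract a constant from the coefficients in each row. ∎

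### 2.2. Matrices with flat rows

A unit vector is *flat of weight $w$* if it has exactly $w$ nonzero entries, all of modulus $w^{-1/2}$. For $1\le w<n$, let $X_w=(s_1+\dots+s_w)/w$ and

$$
\delta_w=\mathbb E[(s_1-s_{w+1})X_w^\nu],\qquad 
\rho_w=\frac{\nu\,\mathbb E[X_w^{\nu-1}(s_1-s_2)^2]}{w\,\delta_w}\quad(w\ge2),\qquad \rho_1=0.
$$

By (2.2), $\delta_w>0$.

**Lemma 2.3.** *Suppose that each row $u_k$ of $U\in\mathcal O_n$ is flat of weight $w_k<n$. Then $U$ is stationary. If $z_k$ is the restriction of $d_k$ to the support of $u_k$, then*

$$
\tfrac1pF''(U;A)=\sum_k\delta_{w_k}\big[(1+\rho_{w_k})\|z_k\|^2-\|d_k\|^2\big]. \tag{2.6}
$$

*Proof.* Fix $k$ and write $w=w_k$. We have $b_{kl}=\delta_w$ on the support of $u_k$ and $b_{kl}=0$ elsewhere. By (2.5), row $k$ contributes zero to (2.3). It contributes $\delta_w(\|z_k\|^2-\|d_k\|^2)$ to the first sum in (2.4).

The numbers $c_l=U_{kl}D_{kl}$ satisfy $\sum_lc_l=0$ and $\sum_lc_l^2=\|z_k\|^2/w$. If $w=1$, they all vanish. Otherwise exchangeability gives

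$$
Q_{u_k}(d_k)=2\nu\,\mathbb E[X_w^{\nu-1}(s_1^2-s_1s_2)]\sum_lc_l^2=\delta_w\rho_w\|z_k\|^2 .
$$

Summing over $k$ gives (2.6). ∎

**Lemma 2.4.** *The global maximizers of (1.1) are exactly the signed permutation matrices, and they are nondegenerate.*

*Proof.* For a unit vector $u$, Jensen's inequality gives $\Phi(u)\le\mathbb E s_1^{p/2}$. By strict convexity, equality holds if and only if the variables $s_l$ with $u_l\ne0$ coincide almost surely. By Assumption 2.1 this means that $u$ has one nonzero entry. At a signed permutation, (2.6) reads $F''(U;A)=-p\,\delta_1\|A\|^2$. ∎

## 3. A benign landscape for $p\ge3$

We now state the main positive result.

**Theorem 3.1.** *Suppose that either*

1. *$3\le p\le4$ and $s$ is any vector satisfying Assumption 2.1, or*
2. *$p\ge3$ and $F$ is the entrywise objective (1.2).*

*Then the second-order stationary points of (1.1) are exactly the signed permutation matrices.*

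We prove the exchange inequality in Section 3.1 and deduce the theorem in Section 3.2. Section 3.3 treats the empirical problem.

### 3.1. An exchange inequality

**Lemma 3.2.** *Let $\frac12\le\nu\le1$ and $x>y\ge0$. With the convention $0^0=1$,*

$$
\frac{x^\nu-y^\nu}{x-y}\le\frac{2\nu}{x^{1-\nu}+y^{1-\nu}}. \tag{3.1}
$$

*Proof.* Put $\alpha=x^{1-\nu}$ and $\alpha'=y^{1-\nu}$. The function $z\mapsto z^{2-2\nu}$ is concave. Hence the left side of (3.1) equals

$$
\nu\int_0^1\big(\lambda x+(1-\lambda)y\big)^{\nu-1}d\lambda
\le\nu\int_0^1\frac{d\lambda}{\sqrt{\lambda\alpha^2+(1-\lambda)\alpha'^2}}
=\frac{2\nu}{\alpha+\alpha'}. \qquad ∎
$$

**Lemma 3.3.** *Assume the hypotheses of Theorem 3.1. Let $u$ be a unit vector and let $u_j$ be an entry of largest modulus. Then*

$$
Q_u(e_j-u_ju)\ge(1-u_j^2)^2\big(a_j(u)-a_l(u)\big)\qquad\text{for all } l. \tag{3.2}
$$

*Proof.* Write $t_l=u_l^2$. We may assume $t_l<t_j$, since otherwise the right side vanishes. We consider the two hypotheses in turn.

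*Case I: $3\le p\le4$.* Then $\frac12\le\nu\le1$. Let $X'$ be as in (2.2), and set $\xi=s_j-X$ and $\xi'=s_l-X'$. The pairs $(X,\xi)$ and $(X',\xi')$ have the same law. For $v=e_j-u_ju$ we have $\sum_ms_mu_mv_m=u_j\xi$. Therefore

$$
Q_u(v)=\nu t_j\,\mathbb E\big[X^{\nu-1}\xi^2+X'^{\nu-1}\xi'^2\big]. \tag{3.3}
$$

Since $t_j>0$, we have $\xi=0$ when $X=0$, and $\xi'=0$ when $X'=0$. On the event $\{s_j\ne s_l\}$, the quantity $H=X^{1-\nu}+X'^{1-\nu}$ is positive. On that event the Cauchy–Schwarz inequality gives

$$
X^{\nu-1}\xi^2+X'^{\nu-1}\xi'^2\ge\frac{(\xi-\xi')^2}{H}
=(1-t_j+t_l)^2\,\frac{(s_j-s_l)^2}{H}.
$$

Let $L=\mathbb E\big[(s_j-s_l)^2/H;\ s_j\ne s_l\big]$. Then (3.3) yields

$$
Q_u(v)\ge\nu t_j(1-t_j)^2L .
$$

On the other hand, (2.2) and (3.1) give

$$
a_j-a_l\le\nu(t_j-t_l)L\le\nu t_jL .
$$

These two bounds imply (3.2).

*Case II: the entrywise objective.* Here $a_m(u)=|u_m|^{p-2}$ and $Q_u(v)=(p-2)\sum_m|u_m|^{p-2}v_m^2$. Keeping only the term $m=j$ gives $Q_u(e_j-u_ju)\ge(p-2)(1-t_j)^2a_j$. Since $p\ge3$ and $a_l\ge0$, this implies (3.2). ∎

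### 3.2. A direction of positive curvature

*Proof of Theorem 3.1.* By Lemma 2.4, signed permutations are second-order stationary. Let $U$ be a stationary point that is not a signed permutation. We construct $A$ with $F''(U;A)>0$.

*Step 1: the pivot.* Let $\mathcal I$ be the nonempty set of indices of rows with at least two nonzero entries. Choose $i\in\mathcal I$ for which $\max_lb_{il}$ is largest, and call this value $\beta$. Let $U_{ij}$ be an entry of largest modulus in row $i$, and put $c=U_{ij}$ and $t=c^2$. Then $0<t<1$, and $b_{ij}=\beta$ by (2.2).

If $k\ne i$ and $U_{kj}\ne0$, then $U_{kj}^2\le1-t<1$, so $k\in\mathcal I$ and $b_{kj}\le\beta$. Consequently

$$
R:=\sum_{l\ne j}b_{il}U_{il}^2\le\beta(1-t),\qquad 
C:=\sum_{k\ne i}b_{kj}U_{kj}^2\le\beta(1-t). \tag{3.4}
$$

*Step 2: the second variation.* Take

$$
A=u_ie_j^\top-e_ju_i^\top .
$$

Since $Uu_i=e_i$, we obtain

$$
D=UA=e_ie_j^\top-(Ue_j)u_i^\top,\qquad 
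UA^2=2c\,e_ie_j^\top-e_iu_i^\top-(Ue_j)e_j^\top-cD .
$$

The rows of $D$ are $d_i=e_j-cu_i$ and $d_k=-U_{kj}u_i$ for $k\ne i$. By stationarity and (2.3), the term $cD$ contributes nothing to the following sum:

$$
\sum_{k,l}b_{kl}U_{kl}(UA^2)_{kl}=2t\beta-(t\beta+R)-(t\beta+C)=-R-C .
$$

Keeping only row $i$ and column $j$ gives

$$
\sum_{k,l}b_{kl}D_{kl}^2\ge\beta(1-t)^2+tR+tC .
$$

By (3.4), the first sum in (2.4) is therefore at least

$$
\beta(1-t)^2-(1-t)(R+C)\ge-\beta(1-t)^2 .
$$

Apply Lemma 3.3 to $u_i$, with $l$ minimizing $a_l(u_i)$. It gives $Q_{u_i}(d_i)\ge\beta(1-t)^2$. Hence

$$
\tfrac1pF''(U;A)\ge\sum_{k\ne i}U_{kj}^2\,Q_{u_k}(u_i). \tag{3.5}
$$

*Step 3: strict positivity.* Since $t<1$, there is $k\ne i$ with $U_{kj}\ne0$. The numbers $c_m=U_{km}U_{im}$ sum to zero and $c_j\ne0$, so $c_l\ne c_j$ for some $l$.

Suppose $Q_{u_k}(u_i)=0$. Then $\sum_ms_mc_m=0$ almost surely. By exchangeability the same is true after interchanging $s_j$ and $s_l$. Subtracting the two relations gives $(s_j-s_l)(c_j-c_l)=0$ almost surely, which contradicts Assumption 2.1. Thus the right side of (3.5) is positive. ∎

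### 3.3. The empirical problem

**Corollary 3.4.** *For each $p>2$, the following statements hold almost surely for all sufficiently large $M$.*

1. *For every nondegenerate local maximizer $U$ of (1.1), problem (1.3) has a nondegenerate local maximizer $V_M$, and $V_MD_\star\to U$.*
2. *Under the hypotheses of Theorem 3.1, problem (1.3) has exactly $2^nn!$ second-order stationary points. They converge to the matrices $PD_\star^\top$, where $P$ runs over the signed permutations.*

*Proof.* The function $U\mapsto\|U\mathbf x\|_p^p$ belongs to the separable Banach space $C^2(\mathcal O_n)$. Its norm is at most a constant times $\|\mathbf x\|^p$, which is integrable. Averages of independent copies of an integrable random element of such a space converge almost surely in norm to the mean [7, Corollary 7.10]. Hence $F_M(U):=\widehat F_M(UD_\star^\top)$ converges to $F$ in $C^2$ almost surely.

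Let $U$ be a nondegenerate local maximizer. The function $A\mapsto F(Ue^A)$ is strongly concave on a small closed ball about $0$, and its maximum there is attained at $0$. For large $M$, the function $A\mapsto F_M(Ue^A)$ is also strongly concave on this ball. It has exactly one stationary point there, which is its maximizer, and this point tends to $0$. This proves (1).

By compactness, every limit point of second-order stationary points of $F_M$ is second-order stationary for $F$. Under the hypotheses of Theorem 3.1, these points therefore eventually lie in the balls about the signed permutations. Each ball contains exactly one, which proves (2). ∎

## 4. Spurious local maximizers

The next theorem shows that the lower bound on $p$ in Theorem 3.1 cannot be improved. It also shows that some upper bound is necessary outside the entrywise model.

**Theorem 4.1.** *Problem (1.1) has a spurious nondegenerate local maximizer in each of the following cases.*

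1. *$2<p<3$, $n\ge2^{17}(3-p)^{-8}$, and $F$ is the entrywise objective.*
2. *$p$ and $n$ are as in (1), and the model is $\mathrm{BG}(\theta)$ with $0<\theta\le\theta_0(p)$. The constant $\theta_0(p)>0$ does not depend on $n$.*
3. *The model is $\mathrm{BG}(\theta)$ with any $\theta\in(0,1)$, $n\ge32$, and $p\ge p_0(\theta)$. The constant $p_0(\theta)$ does not depend on $n$.*

In view of (2.6), we need matrices with flat rows whose tangent directions cannot concentrate on the support. We construct them in Section 4.1, bound their tangent directions in Section 4.2, and prove the theorem in Section 4.3.

### 4.1. A family of sparse orthogonal matrices

Let $q\ge8$ be a power of two and let $\mathbb F$ be the field with $q$ elements. Fix a set $\mathcal R$ of representatives for the additive quotient $\mathbb F/\{0,1\}$, and put $m=q^2/2$. Define $\chi:\mathbb F\to\mathbb R$ by $\chi(0)=1$, $\chi(1)=-1$, and $\chi=0$ elsewhere. Let $W=W_q$ be the $m\times m$ matrix indexed by $\mathbb F\times\mathcal R$ with entries

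$$
W_{(x,\sigma),(y,\omega)}=q^{-1/2}\chi(\sigma+\omega+xy). \tag{4.1}
$$

Its support is the point–line incidence structure of the affine plane modulo a translation of order two. Such structures are the semibiplanes of Hughes [3].

**Lemma 4.2.** *The matrix $W$ is orthogonal and its rows are flat of weight $q$. If $i\ne k$, $j\ne l$, and the four entries $W_{ij},W_{il},W_{kl},W_{kj}$ are nonzero, then their product is $-q^{-2}$.*

*Proof.* For a given row and each $y$, exactly one $\omega\in\mathcal R$ gives a nonzero entry. So the rows are flat of weight $q$.

Two rows $(x,\sigma)$ and $(x',\sigma')$ have a common nonzero position with first index $y$ if and only if

$$
\sigma+\sigma'+(x+x')y\in\{0,1\}.
$$

The product of their entries at that position is $q^{-1}\chi(\sigma+\sigma'+(x+x')y)$. For distinct rows with $x=x'$ there is no such $y$. For $x\ne x'$ there are exactly two, and the two products have opposite signs. Both claims follow. ∎

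### 4.2. A bound on the tangent directions

Let $T$ be the support of $W$, so that $|T|=mq$. Call $(i,j),(k,l)\in T$ *opposite* if $i\ne k$, $j\ne l$, and $(i,l),(k,j)\in T$. Let $N$ be the adjacency matrix of this relation, and let $\mathbf 1$ be the all-one vector on $T$. Proposition A.1 shows that

$$
N\mathbf 1=(q-1)\mathbf 1,\qquad 
z^\top Nz\le\lambda_q\|z\|^2\quad\text{for } z\perp\mathbf 1,\qquad \lambda_q:=(3q^3)^{1/4}. \tag{4.2}
$$

Put $\epsilon_q=(1+\lambda_q)/q$. Then $\epsilon_q\le2q^{-1/4}$. Also $\epsilon_8<1$, because $3\cdot8^3<7^4$.

**Lemma 4.3.** *Let $A$ be a skew-symmetric $m\times m$ matrix, and let $Z$ be obtained from $WA$ by setting the entries outside $T$ to zero. Then*

$$
\|Z\|^2\le\frac{1+\epsilon_q}{2}\,\|A\|^2. \tag{4.3}
$$

*Proof.* Put $B=W^\top Z$. Since $A$ is skew-symmetric,

$$
\|Z\|^2=\langle Z,WA\rangle=\big\langle\tfrac12(B-B^\top),A\big\rangle,\qquad 
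\big\|\tfrac12(B-B^\top)\big\|^2=\tfrac12\big(\|Z\|^2-\operatorname{tr}B^2\big).
$$

By the Cauchy–Schwarz inequality, it suffices to prove

$$
\operatorname{tr}B^2\ge-\epsilon_q\|Z\|^2. \tag{4.4}
$$

Write $Z_{ij}=W_{ij}z_{ij}$ with $z\in\mathbb R^T$. Then $\|z\|^2=q\|Z\|^2$ and

$$
\operatorname{tr}B^2=\sum_{(i,j),(k,l)\in T}z_{ij}z_{kl}\,W_{ij}W_{il}W_{kl}W_{kj}.
$$

We separate the terms with $k=i$, those with $k\ne i$ and $l=j$, and the rest. Lemma 4.2 gives

$$
q^2\operatorname{tr}B^2=\sum_i\Big(\sum_jz_{ij}\Big)^2+\sum_j\Big(\sum_iz_{ij}\Big)^2-\|z\|^2-z^\top Nz .
$$

Decompose $z=\bar z+z'$, where $\bar z$ is constant and $z'\perp\mathbf 1$. The first sum on the right is at least $m^{-1}(\mathbf 1^\top z)^2=q\|\bar z\|^2$, and the second is nonnegative. Using (4.2), we find

$$
q^2\operatorname{tr}B^2\ge q\|\bar z\|^2-\|z\|^2-(q-1)\|\bar z\|^2-\lambda_q\|z'\|^2=-(1+\lambda_q)\|z'\|^2 .
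$$

Since $\|z'\|^2\le q\|Z\|^2$, this proves (4.4). ∎

### 4.3. A general criterion

**Lemma 4.4.** *Let $n\ge m=q^2/2$ and suppose that*

$$
(1+\rho_q)(1+\epsilon_q)<2. \tag{4.5}
$$

*Then the block diagonal matrix $U=W_q\oplus I_{n-m}$ is a spurious nondegenerate local maximizer of (1.1).*

*Proof.* By Lemmas 2.3 and 2.4, $U$ is stationary and is not a global maximizer. Let $A$ be skew-symmetric, with leading $m\times m$ block $A_{11}$. For $k\le m$ the vectors $z_k$ depend only on $A_{11}$, and Lemma 4.3 gives

$$
\sum_{k\le m}\|z_k\|^2\le\frac{1+\epsilon_q}2\|A_{11}\|^2\le\frac{1+\epsilon_q}2\sum_{k\le m}\|d_k\|^2 .
$$

For $k>m$ we have $z_k=0$. Hence (2.6) yields

$$
\tfrac1pF''(U;A)\le-\delta_q\Big(1-\frac{(1+\rho_q)(1+\epsilon_q)}2\Big)\sum_{k\le m}\|d_k\|^2-\delta_1\sum_{k>m}\|d_k\|^2 .
$$

The right side is negative for $A\ne0$, since $\sum_k\|d_k\|^2=\|A\|^2$. ∎

*Proof of Theorem 4.1.* We first compute $\rho_q$. In the entrywise model, $\delta_q=q^{-\nu}$ and $\rho_q=p-2$.

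In the model $\mathrm{BG}(\theta)$, let $K$ and $K'$ be binomial with parameters $(q-1,\theta)$ and $(q-2,\theta)$, respectively. Then

$$
\delta_q=\theta(1-\theta)q^{-\nu}\,\mathbb E\big[(1+K)^\nu-K^\nu\big],\qquad 
\rho_q=\frac{2\nu\,\mathbb E(1+K')^{\nu-1}}{\mathbb E\big[(1+K)^\nu-K^\nu\big]}. \tag{4.6}
$$

Neither expression for $\rho_q$ depends on $n$.

*Case (1).* Let $q$ be the least power of two with $q\ge(4/(3-p))^4$. Then $q^2/2\le2^{17}(3-p)^{-8}\le n$, and

$$
\epsilon_q\le\frac{3-p}2<\frac{3-p}{p-1}.
$$

Thus $(p-1)(1+\epsilon_q)<2$, which is (4.5).

*Case (2).* Keep the same $q$. By (4.6), $\rho_q\to2\nu=p-2$ as $\theta\to0$. So (4.5) holds for all $\theta\le\theta_0(p)$.

*Case (3).* Take $q=8$, so that $m=32$. For $\nu\ge1$, (4.6) gives

$$
\rho_8\le\frac{2\nu\,7^{\nu-1}}{\theta^7(8^\nu-7^\nu)},
$$

which tends to zero as $p\to\infty$. Since $\epsilon_8<1$, condition (4.5) holds for $p\ge p_0(\theta)$.

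In each case Lemma 4.4 applies. ∎

**Remark 4.5.** The spurious maximizers can be arbitrarily poor. Take the entrywise model with $2<p<3$, and let $n=q^2/2$ with $q$ large. Then $W_q$ is a local maximizer whose entries have modulus at most $(2n)^{-1/4}$. Its value is $(2n)^{-(p-2)/4}$ times the global maximum. Moreover, by Corollary 3.4(1), the maximizers of Theorem 4.1 persist in the empirical problem, so more data does not remove them.

## 5. Concluding remarks

We have shown that $3$ is the smallest exponent $p>2$ for which $\ell_p$ maximization over the orthogonal group is free of spurious local maximizers in all dimensions. This is true both for the entrywise norm and for Bernoulli–Gaussian dictionary learning over all sparsity levels. In the range $3\le p\le4$ the conclusion requires only that the variances of the sources be exchangeable.

Two questions are not settled here. In the Bernoulli–Gaussian model the landscape is benign at $p=4$ and is not benign for large $p$, but we have not located the transition. Also, Corollary 3.4 is asymptotic and gives no explicit bound on the number of samples.

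## Appendix A. Spectrum of the graph of opposite entries

**Proposition A.1.** *The matrix $N$ satisfies $N\mathbf 1=(q-1)\mathbf 1$. Each of its eigenvalues on $\mathbf 1^\perp$ has modulus at most $(3q^3)^{1/4}$.*

*Proof.* We adapt Kloosterman's fourth moment argument [6].

*Step 1: coordinates.* Identify $T$ with $\mathbb F\times\mathbb F\times(\mathbb F/\{0,1\})$. The triple $(x,y,\sigma)$ denotes the position in row $(x,\sigma)$ and column $(y,\sigma+xy)$.

Take two triples $(x,y,\sigma)$ and $(x',y',\sigma')$, and put $h=x+x'$. The two cross positions lie in $T$ exactly when

$$
\sigma'=\sigma+hy=\sigma+hy'\pmod{\{0,1\}}.
$$

Under this condition, the rows coincide if $h=0$, and the columns coincide if $y=y'$. The triples are therefore opposite exactly when $h\ne0$, $y'=y+h^{-1}$ and $\sigma'=\sigma+hy$. Hence

$$
(Nz)(x,y,\sigma)=\sum_{h\ne0}z(x+h,\ y+h^{-1},\ \sigma+hy),
$$

and in particular $N\mathbf 1=(q-1)\mathbf 1$.

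Let $\psi(x)=(-1)^{\operatorname{Tr}x}$, where $\operatorname{Tr}$ is the trace from $\mathbb F$ to $\mathbb F_2$. The characters of $\mathbb F/\{0,1\}$ are the functions $\sigma\mapsto\psi(\gamma\sigma)$ with $\operatorname{Tr}\gamma=0$. For each such $\gamma$, the functions $\psi(\gamma\sigma)f(x,y)$ form an invariant subspace of dimension $q^2$. These subspaces are orthogonal and span $\mathbb R^T$. On each of them $N$ acts as the symmetric operator

$$
(N_\gamma f)(x,y)=\sum_{h\ne0}\psi(\gamma hy)\,f(x+h,\ y+h^{-1}).
$$

*Step 2: the fourth moment.* Each diagonal entry of $N_\gamma^4$ is a sum of signs. The sum runs over the nonzero $h_1,\dots,h_4$ satisfying

$$
h_1+h_2=h_3+h_4,\qquad h_1^{-1}+h_2^{-1}=h_3^{-1}+h_4^{-1}.
$$

If $h_1=h_2$, then $h_3=h_4$. Otherwise the two equations give $h_1h_2=h_3h_4$, and so $\{h_1,h_2\}=\{h_3,h_4\}$. There are thus at most $3(q-1)^2$ solutions, and

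$$
\operatorname{tr}N_\gamma^4\le3q^2(q-1)^2. \tag{A.1}
$$

*Step 3: multiplicities.* Suppose $\gamma\ne0$. For each $\xi\in\mathbb F$, the operator $N_\gamma$ preserves the space of functions $\psi(\xi x)g(y)$, and acts on it by

$$
g(y)\mapsto\sum_{h\ne0}\psi\big(h(\xi+\gamma y)\big)\,g(y+h^{-1}).
$$

These $q$ operators are conjugate to one another by translations of $y$. So every eigenvalue of $N_\gamma$ has multiplicity at least $q$.

Suppose $\gamma=0$. The functions $\psi(\xi x+\eta y)$ form an eigenbasis, with eigenvalues $\sum_{h\ne0}\psi(\xi h+\eta h^{-1})$. This sum is unchanged under $(\xi,\eta)\mapsto(c\xi,c^{-1}\eta)$ for $c\ne0$. So every eigenvalue belonging to a pair $(\xi,\eta)\ne(0,0)$ has multiplicity at least $q-1$.

In both cases, (A.1) shows that an eigenvalue $\lambda$ on $\mathbf 1^\perp$ satisfies $(q-1)\lambda^4\le3q^2(q-1)^2$. Hence $\lambda^4\le3q^3$. ∎

## References

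[1] Y. Bai, Q. Jiang and J. Sun, *Subgradient descent learns orthogonal dictionaries*, International Conference on Learning Representations, 2019.

[2] M. Belkin, L. Rademacher and J. Voss, *Eigenvectors of orthogonally decomposable functions*, SIAM J. Comput., 47 (2018).

[3] D. R. Hughes, *Biplanes and semi-biplanes*, in Combinatorial Mathematics, Lecture Notes in Math. 686, Springer, 1978.

[4] D. Jin, *Local maxima of the entrywise $\ell_4$ norm on the orthogonal group*, arXiv:2607.12431, 2026.

[5] H. F. Kaiser, *The varimax criterion for analytic rotation in factor analysis*, Psychometrika, 23 (1958), pp. 187–200.

[6] H. D. Kloosterman, *On the representation of numbers in the form $ax^2+by^2+cz^2+dt^2$*, Acta Math., 49 (1927), pp. 407–464.

[7] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[8] Y. Shen, Y. Xue, J. Zhang, K. B. Letaief and V. Lau, *Complete dictionary learning via $\ell_p$-norm maximization*, Conference on Uncertainty in Artificial Intelligence, 2020; arXiv:2002.10043.

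[9] D. A. Spielman, H. Wang and J. Wright, *Exact recovery of sparsely-used dictionaries*, Conference on Learning Theory, 2012.

[10] J. Sun, Q. Qu and J. Wright, *Complete dictionary recovery over the sphere*, arXiv:1504.06785, 2015.

[11] Y. Zhai, Z. Yang, Z. Liao, J. Wright and Y. Ma, *Complete dictionary learning via $\ell^4$-norm maximization over the orthogonal group*, J. Mach. Learn. Res., 21 (2020); arXiv:1906.02435.
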